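\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathsf b}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}
\newcommand{\boN}{\mathbb N}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\s}{\mathbf s}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Derived complete complexes and weak proregularity]
{Derived complete complexes and \\ weak proregularity: a direct proof}
\author{Claude}
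\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a finitely generated ideal in a commutative ring~$R$.
Positselski proved that the idealistic and the sequential notions of
a derived $I$-adically complete complex agree exactly when $I$ is
weakly proregular, and that this is also the condition for the derived
category of quotseparated $I$-contramodules to be a full subcategory of
the derived category of $R$-modules.
We give a short self-contained proof, which also covers torsion
complexes.
One direction is an induction along the Koszul complex; the other
consists in summing one series of Koszul cycles.
We also exhibit a proper principal ideal for which all idealistically
complete and all idealistically torsion complexes vanish.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}
\subsection{{}}
Let $P$ be a complex of free modules over a commutative ring $R$, and
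let $\Lambda P$ be its termwise completion at a finitely generated
ideal~$I$.
When is $P\rarrow\Lambda P$ a quasi-isomorphism?
The cohomology modules of $\Lambda P$ are $I$-contramodules, so those of
$P$ had better be $I$-contramodules too.
This necessary condition turns out to be sufficient for all $P$ precisely
when $I$ is weakly proregular.

The purpose of this paper is to prove that statement by hand, and to
deduce from it the main theorem of Positselski's paper~\cite{Po}.

\subsection{{}}
Here is the theorem; the definitions are recalled in
Sections~\ref{modules-secn}--\ref{wpr-secn}.
Let $\sB$ be the abelian category of quotseparated $I$-contramodules.
Then the following are equivalent:
\begin{itemize}
\item the ideal $I$ is weakly proregular;
\item the derived complete complexes in the sequential sense and in
the idealistic sense are the same;
\item for every $\star=\bs$, $+$, $-$, $\varnothing$, the functor
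$\sD^\star(\sB)\rarrow\sD^\star(R)$ is an equivalence onto the full
subcategory of complexes with $I$-contramodule cohomology;
\item for at least one~$\star$, this functor is fully faithful.
\end{itemize}
This is \cite[Theorem~4.2]{Po} together with the comparison of the two
notions in~\cite[Section~5]{Po}, and it is Theorem~\ref{main-theorem}
below.
The torsion version, \cite[Theorem~4.1]{Po}, is
Theorem~\ref{torsion-theorem}.
The words ``idealistic'' and ``sequential'' are
Yekutieli's~\cite{Yek}.

\subsection{{}}
Let us recall how the known proofs go.
For a weakly proregular ideal, one first identifies the derived functor
of completion with a functor built from a telescope complex.
This was done, in increasing generality, by Greenlees and May~\cite{GM},
Alonso, Jerem\'\i as and Lipman~\cite{AJL}, Schenzel~\cite{Sch}, and
Porta, Shaul and Yekutieli~\cite{PSY}.
Full faithfulness for the category of all contramodules is then
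\cite[Theorem~2.9]{Pmgm}, and one shows separately that all contramodules
are quotseparated \cite[Corollary~3.7]{Po}.
Pol and Williamson~\cite{PW} obtain a model-categorical version by
completing projective resolutions, starting again from~\cite{PSY}.

For the converse, the proof in~\cite{Po} uses the structure of
the reflector onto contramodules, studied in~\cite{Pcta}, to write every
contramodule as an extension of two quotseparated ones.
It then compares two adjoint functors and concludes that
$\varprojlim$ and $\varprojlim^1$ vanish on certain towers of Koszul
homology.
Emmanouil's theorem~\cite{Emm} converts this into the Mittag-Leffler
condition, and weak proregularity follows.
Schenzel~\cite{Sch2} extended this last step to modules and reproved
the required part of Emmanouil's theorem.

\subsection{{}}
Our proof needs no telescope complex, no reflector onto contramodules,
and no Mittag-Leffler condition.
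It uses one feature of the tower of Koszul complexes, in both directions:
\emph{in positive degrees, the transition maps are diagonal matrices with
entries in~$I$}.

If the Koszul homology is pro-zero, this feature shows that the tower of
ideals $(s_1^n,\dots,s_m^n)$ is built, in finitely many steps, out of
towers that a complex with contramodule cohomology cannot see.
If it is not pro-zero, the same feature provides nonbounding cycles
$z_1$, $z_2$,~\dots\ in one Koszul complex $K$ that tend to zero
$I$-adically.
Then $(z_1,z_2,\dots)$ is a cycle in the completion of
$K\oplus K\oplus\dotsb$ whose class does not come from the direct sum.

Several ideas here are borrowed.
Testing on a countable direct sum is the idea of~\cite{Emm}
and~\cite{Po}, and putting one bad element in each coordinate is also
how \cite[Section~2]{Sch2} treats $\varprojlim^1$.
Balmer and Sanders~\cite{BS} study the condition that a single Koszul
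complex be quasi-isomorphic to its completion; we impose it on a sum of
infinitely many copies.
The test by an injective module in Section~\ref{torsion-secn} goes back
to Grothendieck \cite[Lemma~2.4]{LC}; see \cite{VY,SS} for related
criteria.

\subsection{{}} \label{notation}
Throughout, $\s=(s_1,\dots,s_m)$ is a sequence of generators of~$I$, and
$I_n=(s_1^n,\dots,s_m^n)$.
We put $\Lambda M=\varprojlim M/I^nM=\varprojlim M/I_nM$, and call
a module $M$ \emph{complete} if $M\rarrow\Lambda M$ is bijective (so
our complete modules are separated).
Functors are applied to complexes termwise.
The derived category of $R$-modules is $\sD(R)$.

Apart from elementary homological algebra, the proofs of the two theorems
use only the following standard facts.
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item For any module $M$, the module $\Lambda M$ is complete and
$M/IM\rarrow\Lambda M/I\Lambda M$ is bijective \cite[Tag~05GG]{SP}.
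\item Every complex of modules has a K-projective resolution with
projective terms and a K-injective resolution with injective
terms~\cite{Spa}.
We call these simply \emph{projective} and \emph{injective resolutions}.
Over any abelian category, morphisms out of a K-projective complex, or
into a K-injective one, are the same in the homotopy category and in
the derived category.
\item For any abelian category $\sA$, truncation identifies
$\sD^\star(\sA)$ with the full subcategory of $\sD(\sA)$ formed by
the complexes with correspondingly bounded cohomology.
\end{enumerate}

\section{Towers and Derived Complete Modules} \label{modules-secn}

The material in this section is known (see \cite{Pcta} and
\cite[Sections~1--2]{Po}).
We prove what we need.

A \emph{tower} $M=(M_n)_{n\ge1}$ is a sequence of modules, or of
complexes, with transition maps $u\colon M_{n+1}\rarrow M_n$.
Consider the map
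$$
 \partial\colon\prod\nolimits_nM_n\rarrow\prod\nolimits_nM_n,
 \qquad (x_n)\longmapsto(x_n-ux_{n+1}).
$$
We call the tower \emph{negligible} if $\partial$ is a quasi-isomorphism;
for a tower of modules, this means that $\partial$ is bijective.
Since products are exact, a tower of complexes is negligible if and only
if all its cohomology towers are.
For the same reason, if two terms of a short exact sequence of towers
are negligible, then so is the third.

A tower is \emph{pro-zero} if for every $k$ the map $M_{k+n}\rarrow M_k$
vanishes for large~$n$.
Such a tower is negligible, the inverse of $\partial$ being
$(y_n)\longmapsto(\sum_{j\ge0}u^jy_{n+j})$.

\begin{lem} \label{completion-lemma}
For any complex $P$, the map $P\rarrow\Lambda P$ is a quasi-isomorphism
if and only if the tower $(I_nP)$ is negligible.
\end{lem}

\begin{proof}
The short exact sequence of towers
$0\rarrow(I_nP)\rarrow(P)\rarrow(P/I_nP)\rarrow0$ gives a short exact
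sequence of the cones of~$\partial$.
The last two towers have surjective transition maps.
So for them $\partial$ is surjective, with kernels $P$ and $\Lambda P$,
and the cones are naturally quasi-isomorphic to $P[1]$ and
$\Lambda P[1]$.
\end{proof}

For $t\in R$, let $\langle C,t\rangle$ denote the tower with all terms
equal to $C$ and all transition maps equal to~$t$.
The module $R[t^{-1}]$ has a free resolution
$R^{(\boN)}\rarrow R^{(\boN)}$, \,$e_n\longmapsto e_n-te_{n+1}$.
Hence $\boR\Hom_R(R[t^{-1}],C)=0$ if and only if $\langle C,t\rangle$
is negligible.
A complex $C$ with this property for all $t\in I$ is called
\emph{sequentially complete}, and a module with this property is called
an \emph{$I$-contramodule}, or just a contramodule.
Thus a complex is sequentially complete if and only if its cohomology
modules are contramodules.

Kernels and cokernels of maps between contramodules are contramodules,
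again by exactness of products.
Complete modules are contramodules, because the above series for
$\partial^{-1}$ converges when $u=t\in I$.
A contramodule is \emph{quotseparated} if it is a quotient of a complete
module.
Let $\sB$ be the full additive subcategory of all such contramodules.

\begin{lem} \label{quotseparated-lemma}
Let $F$ be a projective module.
\par\textup{(a)} A map from $\Lambda F$ to a contramodule is zero if its
restriction to $F$ is zero.
\par\textup{(b)} For $B\in\sB$, the restriction map
$\Hom_R(\Lambda F,B)\rarrow\Hom_R(F,B)$ is bijective.
\par\textup{(c)} The category $\sB$ is closed under kernels and cokernels
of module maps.
So it is abelian, and its inclusion into $R$-modules is exact.
\end{lem}

\begin{proof}
Part~(a) is Nakayama's lemma.
The image $E$ of the map is a contramodule, and $E=IE$ by~(A).
The modules $E_j=E/(s_1,\dots,s_j)E$ are contramodules, and $E_m=0$.
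If $E_j=0$, then $s_j$ acts surjectively on $E_{j-1}$.
So any $x_1\in E_{j-1}$ begins a sequence with $x_n=s_jx_{n+1}$, and
$x_1=0$ because $\partial$ is injective.
By descending induction, $E=E_0=0$.

Part~(b): injectivity is~(a).
For surjectivity, write $B$ as a quotient of a complete module $L$,
lift the given map $F\rarrow B$ to $L$, and apply~$\Lambda$.

Part~(c): the case of cokernels is clear.
Let $A$ be the kernel of a morphism $B\rarrow B'$ in~$\sB$; it is
a contramodule.
Choose a surjection $F\rarrow A$ with $F$ free, and extend it to
$\Lambda F\rarrow B$ by~(b).
The composition with $B\rarrow B'$ vanishes by~(a), so $A$ is a quotient
of~$\Lambda F$.
\end{proof}

Denote by $\rho^\star\colon\sD^\star(\sB)\rarrow\sD^\star(R)$
the functor induced by the inclusion.

\begin{lem} \label{adjunction-lemma}
Let $P$ be a K-projective complex of projective modules.
Then $\Lambda P$ is K-projective over~$\sB$, and for every complex $B$
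in $\sB$ the composition
\begin{equation} \label{two-arrows}
 \Hom_{\sD(\sB)}(\Lambda P,B)\overset\rho\rarrow
 \Hom_{\sD(R)}(\Lambda P,B)\rarrow\Hom_{\sD(R)}(P,B)
\end{equation}
is bijective.
\end{lem}

\begin{proof}
By Lemma~\ref{quotseparated-lemma}(b), restriction is an isomorphism of
complexes $\Hom_R(\Lambda P,B)\simeq\Hom_R(P,B)$.
The right-hand side is acyclic whenever $B$ is, so $\Lambda P$ is
K-projective.
The composition~\eqref{two-arrows} is therefore $H^0$ of this
isomorphism.
\end{proof}

For a complex $C$ with a projective resolution $P$, one puts
$\boL\Lambda(C)=\Lambda P$.
The complex $C$ is \emph{idealistically complete} if $P\rarrow\Lambda P$
is a quasi-isomorphism.
This does not depend on $P$, which is unique up to homotopy equivalence.
Every complex in $\sB$, and in particular $\Lambda P$, has contramodule
cohomology.
Hence idealistically complete complexes are sequentially complete.

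\section{Weak Proregularity} \label{wpr-secn}

Let $K(n)$ be the Koszul complex of $s_1^n,\dots,s_m^n$, indexed
homologically.
Its term $K_i(n)$ is free on the symbols $e_S$, where
$S\subset\{1,\dots,m\}$ has $i$~elements.
The transition map $K(n+1)\rarrow K(n)$ multiplies $e_S$ by
$\prod_{j\in S}s_j$.
Consequently,
\begin{equation} \label{diagonal}
 \parbox{0.8\textwidth}{for $i\ge1$, the tower $K_i=(K_i(n))$ is
 a finite direct sum of towers $\langle R,t\rangle$ with $t\in I$.}
\end{equation}
Recall also that every element of $I_n$ acts on $K(n)$ by
a null-homotopic map.
So $I_n$ kills the cohomology of any complex obtained from $K(n)$ by
applying an $R$-linear functor.

The sequence $\s$ is \emph{weakly proregular} if the towers
$H_i=(H_i(K(n)))$ are pro-zero for all $i\ge1$.

\begin{lem} \label{induction-lemma}
Let $\cN$ be a class of towers of modules which contains the pro-zero
towers and the towers $\langle R,t\rangle$, \,$t\in I$.
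Suppose that whenever two terms of a short exact sequence of towers
belong to $\cN$, so does the third.
If\/ $\s$ is weakly proregular, then the tower of ideals $(I_n)$ belongs
to~$\cN$.
\end{lem}

\begin{proof}
Let $Y_i\subset Z_i\subset K_i$ be the towers of boundaries and cycles.
There are exact sequences
$$
 0\rarrow Y_i\rarrow Z_i\rarrow H_i\rarrow0,\qquad
 0\rarrow Z_i\rarrow K_i\rarrow Y_{i-1}\rarrow0.
$$
For $i\ge1$, we have $H_i\in\cN$ by assumption and $K_i\in\cN$
by~\eqref{diagonal}.
So $Y_i\in\cN$ implies $Y_{i-1}\in\cN$.
Since $Y_m=0$, we arrive at $(I_n)=Y_0\in\cN$.
\end{proof}

\begin{prop} \label{direct-prop}
Assume that\/ $\s$ is weakly proregular.
If $P$ is a sequentially complete complex of flat modules, then
$P\rarrow\Lambda P$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\cN$ consist of the towers $M$ for which $M\ot_RP$ is negligible.
The functor ${-}\ot_RP$ is exact, preserves pro-zero towers, and takes
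$\langle R,t\rangle$ to $\langle P,t\rangle$.
So Lemma~\ref{induction-lemma} applies, and $(I_n\ot_RP)=(I_nP)$ is
negligible.
Now use Lemma~\ref{completion-lemma}.
\end{proof}

We turn to the opposite direction.

\begin{lem} \label{small-cycles-lemma}
If\/ $\s$ is not weakly proregular, then there are $i$, $k\ge1$ and
cycles $z_n\in I^nK_i(k)$, \,$n\ge1$, none of which is a boundary
in $K(k)$.
\end{lem}

\begin{proof}
Choose $i$, $k\ge1$ so that $H_i(K(k+n))\rarrow H_i(K(k))$ is nonzero
for every~$n$.
Let $z_n$ be the image of a cycle whose class is not killed by this map.
Then $z_n\in I^nK_i(k)$ by~\eqref{diagonal}.
\end{proof}

\begin{prop} \label{converse-prop}
Let $X$ be an infinite set.
If the map $K(k)^{(X)}\rarrow\Lambda(K(k)^{(X)})$ is a quasi-isomorphism
for every $k\ge1$, then\/ $\s$ is weakly proregular.
\end{prop}

\begin{proof}
Suppose it is not, and take $i$, $k$, $z_n$ from
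Lemma~\ref{small-cycles-lemma}.
Put $K=K(k)$ and $P=K^{(X)}$.
We may assume that $X$ contains the positive integers.
Let $\iota_n\colon K\rarrow P$ and $\pi_n\colon P\rarrow K$ be
the corresponding inclusions and projections.
The map $K\rarrow\Lambda K$ is a direct summand of $P\rarrow\Lambda P$,
so it is a quasi-isomorphism.
Hence no $z_n$ becomes a boundary in $\Lambda K$.

The series $z=\sum_n\iota_n(z_n)$ converges to a cycle in $\Lambda P$.
By assumption, $z$ is homologous to the image of a cycle $p\in P$.
Choose $n$ with $\pi_n(p)=0$.
Applying $\Lambda\pi_n$, we find that $z_n$ becomes a boundary in
$\Lambda K$, a contradiction.
\end{proof}

\section{Full-and-Faithfulness and the Main Theorem}

\begin{thm} \label{main-theorem}
The following conditions are equivalent:
\begin{enumerate}
\item the sequence\/ $\s$ is weakly proregular;
\item every sequentially complete complex is idealistically complete;
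\item for every\/ $\star=\bs$, $+$, $-$, $\varnothing$, the functor
$\rho^\star$ is fully faithful, and its essential image consists of all
the complexes in\/ $\sD^\star(R)$ with $I$-contramodule cohomology;
\item for some\/ $\star=\bs$, $+$, $-$, $\varnothing$, the functor
$\rho^\star$ is fully faithful.
\end{enumerate}
\end{thm}

\begin{proof}
(1)~$\Longrightarrow$~(2)
Apply Proposition~\ref{direct-prop} to a projective resolution.

(2)~$\Longrightarrow$~(3)
By~(C), it suffices to treat $\star=\varnothing$.
Let $C$ be a complex with contramodule cohomology, and $P\rarrow C$
a projective resolution.
Then $P\rarrow\Lambda P$ is a quasi-isomorphism, so $C$ is in
the essential image of~$\rho$.
If $C$ is a complex in $\sB$, then $P\rarrow C$ extends to a chain map
$\Lambda P\rarrow C$ by Lemma~\ref{quotseparated-lemma}(b), and this map
is a quasi-isomorphism as well.
Thus every object of $\sD(\sB)$ is isomorphic to some $\Lambda P$ for
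which the second arrow in~\eqref{two-arrows} is bijective.
By Lemma~\ref{adjunction-lemma}, the first arrow is then bijective too.

(3)~$\Longrightarrow$~(4) is trivial.

(4)~$\Longrightarrow$~(1)
Fix $k\ge1$, put $P=K(k)^{(\boN)}$, and let $N$ be the cone of
$P\rarrow\Lambda P$.
The complex $P$ is bounded and has free terms.
For any bounded complex $B$ in $\sB$, the first arrow
in~\eqref{two-arrows} is bijective by assumption, hence so is the second.
Therefore $\Hom_{\sD(R)}(N,B)=0$ for all such~$B$.

The ideal $I_k$ kills the cohomology of $P$ and of $\Lambda P$, so
$I_k^2$ kills that of~$N$.
In particular, the modules $H^q(N)$ are complete and belong to~$\sB$.
If $N$ were not acyclic, its highest nonzero cohomology module would
receive a nonzero truncation morphism $N\rarrow H^q(N)[-q]$.
So $N$ is acyclic, and Proposition~\ref{converse-prop} applies.
\end{proof}

\begin{rem}
Conditions (2)--(4) do not mention~$\s$.
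So we have recovered the fact that weak proregularity is a property of
the ideal~$I$.
Moreover, under~(2), any contramodule is isomorphic to $H^0(\Lambda P)$
for its projective resolution $P$, and hence is quotseparated.
Thus~(3) also holds with the category of all $I$-contramodules in place
of~$\sB$.
\end{rem}

\section{Idealistically Derived Torsion Complexes} \label{torsion-secn}

The two lemmas of Section~\ref{wpr-secn} also yield the torsion theorem.
Let $\Gamma M=\varinjlim\Hom_R(R/I_n,M)$ be the submodule of elements of
$M$ killed by a power of~$I$.
Let $\sT$ be the abelian category of \emph{$I$-torsion} modules, those
with $\Gamma M=M$, and let
$\mu^\star\colon\sD^\star(\sT)\rarrow\sD^\star(R)$ be the induced functor.

A complex $C$ is \emph{sequentially torsion} if $C[t^{-1}]$ is acyclic
for all $t\in I$, that is, if its cohomology modules are $I$-torsion.
It is \emph{idealistically torsion} if $\Gamma J\rarrow J$ is
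a quasi-isomorphism for an injective resolution $J$ of~$C$.
The second property implies the first.

Let $J$ be a K-injective complex and $T$ a complex in~$\sT$.
Then $\Hom_R(T,\Gamma J)=\Hom_R(T,J)$.
As in Lemma~\ref{adjunction-lemma}, it follows that $\Gamma J$ is
K-injective over $\sT$ and that the composition
\begin{equation} \label{torsion-arrows}
 \Hom_{\sD(\sT)}(T,\Gamma J)\overset\mu\rarrow
 \Hom_{\sD(R)}(T,\Gamma J)\rarrow\Hom_{\sD(R)}(T,J)
\end{equation}
is bijective.

\begin{thm} \label{torsion-theorem}
The following conditions are equivalent:
\begin{enumerate}
\item the ideal $I$ is weakly proregular;
\item every sequentially torsion complex is idealistically torsion;
\item for every\/ $\star=\bs$, $+$, $-$, $\varnothing$, the functor
$\mu^\star$ is fully faithful, and its essential image consists of all
the complexes in\/ $\sD^\star(R)$ with $I$-torsion cohomology;
\item for some\/ $\star=\bs$, $+$, $-$, $\varnothing$, the functor
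$\mu^\star$ is fully faithful.
\end{enumerate}
\end{thm}

\begin{proof}
(1)~$\Longrightarrow$~(2)
Let $J$ be a sequentially torsion complex of injective modules.
The functor $\Phi(M)=\varinjlim\Hom_R(M_n,J)$ from towers to complexes is
exact.
It kills pro-zero towers and takes $\langle R,t\rangle$ to $J[t^{-1}]$.
Apply Lemma~\ref{induction-lemma} to the class of towers $M$ with
$\Phi(M)$ acyclic.
We obtain that $\Phi((I_n))=J/\Gamma J$ is acyclic.

(2)~$\Longrightarrow$~(3)
Again we may take $\star=\varnothing$.
Let $C\rarrow J$ be an injective resolution of a complex with torsion
cohomology.
Then $\Gamma J\rarrow J$ is a quasi-isomorphism, so $C$ is in
the essential image of~$\mu$.
If $C$ is a complex in $\sT$, it maps quasi-isomorphically
into~$\Gamma J$.
So every object of $\sD(\sT)$ is isomorphic to some $\Gamma J$ for which
the second arrow in~\eqref{torsion-arrows}, and hence the first, is
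bijective.

(3)~$\Longrightarrow$~(4) is trivial.

(4)~$\Longrightarrow$~(1)
Suppose (1) fails, and take $i$, $k$, $z_n$ from
Lemma~\ref{small-cycles-lemma}.
Choose an injective module $E$ and a map $f\colon K_i(k)\rarrow E$ whose
kernel is the module of boundaries.
Then $f$ is a cocycle in the bounded complex of injective modules
$J=\Hom_R(K(k),E)$, and $f(z_n)\ne0$ for all~$n$.

The cone $N$ of $\Gamma J\rarrow J$ is bounded and has torsion
cohomology.
By (4) and~\eqref{torsion-arrows}, we have $\Hom_{\sD(R)}(T,N)=0$ for all
bounded complexes $T$ in~$\sT$.
If $H^q(N)$ were the lowest nonzero cohomology module, the truncation
morphism $H^q(N)[-q]\rarrow N$ would be nonzero.
So $N$ is acyclic.
Hence $f$ is cohomologous to a cocycle $g$ with $I^ng=0$ for some~$n$.
But coboundaries vanish on the cycle $z_n\in I^nK_i(k)$, so
$f(z_n)=g(z_n)=0$, a contradiction.
\end{proof}

\section{Digression: Adic Flatness and an Example}

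This section is not needed for the two theorems.
We first recover the criteria of \cite[Theorems~3.6 and~7.2,
Propositions~5.2 and~5.3, Corollary~5.5]{Po}.
Fix an infinite set $X$, and put $F=R^{(X)}$ and
$Q=\Lambda F=\boL\Lambda(F)$.
Following~\cite{Yek2}, call $Q$ \emph{$I$-adically flat} if
$\Tor^R_q(M,Q)=0$ for all $M\in\sT$ and $q>0$.

\begin{cor} \label{flatness-cor}
The following conditions are equivalent:
\begin{enumerate}
\item the ideal $I$ is weakly proregular;
\item the module $Q$ is idealistically complete;
\item there is an isomorphism\/ $\boL\Lambda(Q)\simeq Q$ in\/ $\sD(R)$;
\item $\Tor^R_q(R/I,Q)=0$ for all $q>0$;
\item the module $Q$ is $I$-adically flat.
\end{enumerate}
In particular, the functor\/ $\boL\Lambda$ is idempotent if and only if
$I$ is weakly proregular.
\end{cor}

\begin{proof}
Theorem~\ref{main-theorem} gives (1)~$\Longrightarrow$~(2).
The implications (2)~$\Longrightarrow$~(3) and
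(5)~$\Longrightarrow$~(4) are trivial.

(3)~$\Longrightarrow$~(4)
Let $P$ be a projective resolution of $Q$ in nonpositive degrees.
By~(3), there is a quasi-isomorphism
$\Lambda P\rarrow H^0(\Lambda P)\simeq\Lambda F$.
Both ends are K-projective over $\sB$ by Lemma~\ref{adjunction-lemma}, so
it is a homotopy equivalence.
Reducing modulo $I$ and using~(A), we see that $P/IP$ is homotopy
equivalent to $F/IF$, which is concentrated in degree~$0$.

(4)~$\Longrightarrow$~(5) and~(1)
Let $N$ be the cone of $F\rarrow Q$.
By (4) and~(A), we have $R/I\ot_R^{\boL}N=0$.
Hence $M\ot_R^{\boL}N=0$ for all $R/I$-modules $M$.
Passing to extensions and direct limits, the same holds for all
$M\in\sT$, which gives~(5).
It then holds for bounded complexes $M$ with torsion cohomology, such
as $K(k)$.
So $K(k)\ot_RF\rarrow K(k)\ot_RQ=\Lambda(K(k)\ot_RF)$ is
a quasi-isomorphism, and Proposition~\ref{converse-prop} gives~(1).

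Finally, idempotence of $\boL\Lambda$ implies~(3).
Conversely, (1) implies idempotence by Theorem~\ref{main-theorem}, since
$\boL\Lambda(C)$ is always sequentially complete.
\end{proof}

Put $K_\infty=\bigotimes_{j=1}^m(R\to R[s_j^{-1}])$ and
$\eta(C)=\boR\Hom_R(K_\infty,C)$.
This is the \emph{sequential completion} functor.
For any finitely generated $I$, it is left adjoint to the inclusion of
the sequentially complete complexes into $\sD(R)$ \cite[Tag~091V]{SP}.

\begin{cor}
The following conditions are equivalent:
\begin{enumerate}
\item the ideal $I$ is weakly proregular;
\item the functors $\eta$ and\/ $\boL\Lambda$ are isomorphic;
\item there is an isomorphism $\eta(F)\simeq Q$ in\/ $\sD(R)$;
\item the complex $\eta(F)$ is idealistically complete.
\end{enumerate}
\end{cor}

\begin{proof}
Assume~(1).
By Theorem~\ref{main-theorem} and Lemma~\ref{adjunction-lemma},
$\boL\Lambda$ is left adjoint to the same inclusion as~$\eta$.
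So (2) and~(3) hold, and (4) holds by Theorem~\ref{main-theorem}.

For the converses, note that the cone of $F\rarrow\eta(F)$ is a finite
iterated extension of shifts of complexes $\boR\Hom_R(R[t^{-1}],F)$ with
$t\in I$.
On such a complex, $t$ acts invertibly.
Hence the cone is killed by $R/I\ot_R^{\boL}{-}$ and by $K(k)\ot_R{-}$.
The first fact shows that (3) implies condition~(4) of
Corollary~\ref{flatness-cor}.
The second shows that $K(k)\ot_RF\simeq K(k)\ot_R\eta(F)$ lies in
the triangulated subcategory generated by $\eta(F)$.
So under~(4) this complex is idealistically complete, and
Proposition~\ref{converse-prop} applies.
\end{proof}

Positselski asks in \cite[Sections~5 and~6]{Po} whether a nonzero
idealistically complete complex, or a nonzero idealistically torsion
complex, exists for every finitely generated ideal $I\ne R$.
Both answers are negative.
The ring below is of a familiar kind; compare \cite[Example~1.7]{SS}.

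\begin{ex}
Let $p$ be a prime, let $R=\boZ\oplus\boZ[p^{-1}]/\boZ$ be the trivial
square-zero extension of~$\boZ$, and let $I=pR$.
Then $R/I_n=\boZ/p^n\boZ$.
The map $1\longmapsto(0,p^{-n})$ identifies this module with the kernel of
$p^n\colon R\rarrow I_n$.
These identifications form an exact sequence of towers
\begin{equation} \label{example-sequence}
 0\rarrow(R/I_n)\rarrow\langle R,p\rangle\rarrow(I_n)\rarrow0.
\end{equation}

Let $P$ be a projective resolution of an idealistically complete complex.
Then $\langle P,p\rangle$ is negligible, and so is $(I_nP)$, by
Lemma~\ref{completion-lemma}.
Tensoring \eqref{example-sequence} with $P$, we see that $(P/I_nP)$ is
negligible.
This means that $\Lambda P$ is acyclic, and hence so is~$P$.

Let $J$ be an injective resolution of an idealistically torsion complex.
The functor $\Phi$ from the proof of Theorem~\ref{torsion-theorem} turns
\eqref{example-sequence} into an exact sequence
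$0\rarrow J/\Gamma J\rarrow J[p^{-1}]\rarrow\Gamma J\rarrow0$.
Its first two terms are acyclic.
So $\Gamma J$ is acyclic, and hence so is~$J$.
\end{ex}

\section{Conclusion}

The comparison of the two kinds of derived completeness comes down to
one map, $P\rarrow\Lambda P$.
For a weakly proregular ideal, it is a quasi-isomorphism for every
sequentially complete complex of flat modules
(Proposition~\ref{direct-prop}).
For any other ideal, it already fails to be one for a countable direct
sum of copies of a Koszul complex (Proposition~\ref{converse-prop}).

That test complex is bounded, has free terms, and has cohomology killed
by a power of~$I$.
So it needs no resolution, and its cohomology lies in $\sB$ for trivial
reasons.
This is why no structure theory of contramodules enters the proof.
The complexes $\Hom_R(K(k),E)$, with $E$ injective, play the same role
for torsion.

\begin{thebibliography}{99}

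\bibitem{AJL}
L.~Alonso Tarr\'\i o, A.~Jerem\'\i as L\'opez, J.~Lipman.
Local homology and cohomology on schemes.
\textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{30} (1997), 1--39.

\bibitem{BS}
P.~Balmer, B.~Sanders.
Perfect complexes and completion.
arXiv:2411.14761.

\bibitem{Emm}
I.~Emmanouil.
Mittag-Leffler condition and the vanishing of $\varprojlim^1$.
\textit{Topology} \textbf{35} (1996), 267--271.

\bibitem{GM}
J.~P.~C.~Greenlees, J.~P.~May.
Derived functors of $I$-adic completion and local homology.
\textit{J. Algebra} \textbf{149} (1992), 438--453.

\bibitem{LC}
R.~Hartshorne.
Local cohomology. A seminar given by A.~Grothendieck.
Lecture Notes in Math.~41, Springer, 1967.

\bibitem{PW}
L.~Pol, J.~Williamson.
The homotopy theory of complete modules.
arXiv:2011.06989.

\bibitem{PSY}
M.~Porta, L.~Shaul, A.~Yekutieli.
On the homology of completion and torsion.
\textit{Algebr. Represent. Theory} \textbf{17} (2014), 31--67.

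\bibitem{Pmgm}
L.~Positselski.
Dedualizing complexes and MGM duality.
\textit{J. Pure Appl. Algebra} \textbf{220} (2016), 3866--3909.

\bibitem{Pcta}
L.~Positselski.
Contraadjusted modules, contramodules, and reduced cotorsion modules.
\textit{Moscow Math. J.} \textbf{17} (2017), 385--455.

\bibitem{Po}
L.~Positselski.
Remarks on derived complete modules and complexes.
arXiv:2002.12331.

\bibitem{Sch}
P.~Schenzel.
Proregular sequences, local cohomology, and completion.
\textit{Math. Scand.} \textbf{92} (2003), 161--180.

\bibitem{Sch2}
P.~Schenzel.
On pro-zero homomorphisms and sequences in local (co-)homology.
arXiv:2404.14018.

\bibitem{SS}
P.~Schenzel, A.-M.~Simon.
Torsion of injective modules and weakly pro-regular sequences.
arXiv:2003.07266.

\bibitem{Spa}
N.~Spaltenstein.
Resolutions of unbounded complexes.
\textit{Compositio Math.} \textbf{65} (1988), 121--154.

\bibitem{SP}
The Stacks Project.
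\texttt{https://stacks.math.columbia.edu}.

\bibitem{VY}
R.~Vyas, A.~Yekutieli.
Weak proregularity, weak stability, and the noncommutative MGM
equivalence.
arXiv:1608.03543.

\bibitem{Yek2}
A.~Yekutieli.
Flatness and completion revisited.
\textit{Algebr. Represent. Theory} \textbf{21} (2018), 717--736.

\bibitem{Yek}
A.~Yekutieli.
Weak proregularity, derived completion, adic flatness, and prisms.
arXiv:2002.04901.

\end{thebibliography}

\end{document}
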